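\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of concentration at stable critical sets]{A short proof of concentration at stable critical sets for a singularly perturbed elliptic equation on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clapp, Ghimenti and Micheletti showed that, on a closed Riemannian manifold, the subcritical equation
\[
-\eps^{2}\dv_{g}(c(x)\nabla u)+a(x)u=b(x)u^{p-1}
\]
has positive solutions concentrating at any $\mathcal{C}^{1}$-stable critical set of an explicit function of the coefficients. We give a short proof of their theorem.

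We add to the energy the square of a local first moment, which makes the finite dimensional reduction unconstrained. The derivative of the reduced energy is then exactly a Pohozaev integral, so no derivative of the approximate solution, or of its correction, with respect to the concentration point has to be estimated.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\mathfrak{M},\mathfrak{g})$ be a closed Riemannian manifold of dimension $m\geq2$, and let $p>2$. This note is motivated by the behavior, as $\eps\to0$, of solutions to
\[
(\wp_{\eps})\qquad-\eps^{2}\Delta_{\mathfrak{g}}v+v=v^{p-1},\qquad v>0\quad\text{on }\mathfrak{M}.
\]
Write $2_{m}^{\ast}:=\frac{2m}{m-2}$, with $2_{2}^{\ast}:=\infty$. For $p<2_{m}^{\ast}$, Byeon and Park \cite{bp} and Micheletti and Pistoia \cite{mp} found solutions with a single peak, whose position is governed by the scalar curvature. In \cite{cgm} Clapp, Ghimenti and Micheletti reached larger exponents by passing to a manifold of lower dimension, following an idea of Ruf and Srikanth \cite{rs}. Our purpose is to simplify the proof of the existence theorem on which their results rest.

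\subsection{Harmonic morphisms and warped products}\label{subsec:red}

Two kinds of maps $\pi:\mathfrak{M}\to M$ onto an $n$-dimensional manifold $(M,g)$ are used in \cite{cgm}. The first is a submersive harmonic morphism whose squared dilation has the form $\nu\circ\pi$ with $\nu>0$. The second is the projection of a warped product $(M\times N,g+f^{2}h)$ with $\dim N=k$. They satisfy, respectively,
\[
\Delta_{\mathfrak{g}}(u\circ\pi)=(\nu\Delta_{g}u)\circ\pi\qquad\text{and}\qquad\Delta_{\mathfrak{g}}(u\circ\pi)=\big(f^{-k}\dv_{g}(f^{k}\nabla u)\big)\circ\pi .
\]
In both cases $(\wp_{\eps})$, restricted to functions $v=u\circ\pi$, becomes an equation on $M$, for which the whole range $2<p<2_{n}^{\ast}$ is subcritical.

\subsection{The reduced problem}

From now on $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\geq2$, with distance $d_{g}$ and volume $\mu_{g}$. We fix $p\in(2,2_{n}^{\ast})$ and positive functions $a,b,c\in\mathcal{C}^{2}(M)$. The two equations just obtained are instances of
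\begin{equation}
-\eps^{2}\dv_{g}(c(x)\nabla u)+a(x)u=b(x)u^{p-1},\qquad u\in H^{1}(M),\quad u>0.\label{eq:main}
\end{equation}

\begin{definition}\label{def:stable}
A set $K$ of critical points of $\varphi\in\mathcal{C}^{1}(M)$ is \emph{$\mathcal{C}^{1}$-stable} if to every $\rho>0$ there corresponds a $\delta>0$ with this property: any $\psi\in\mathcal{C}^{1}(M)$ such that $|\psi-\varphi|+|\nabla\psi-\nabla\varphi|\leq\delta$ on $K_{\rho}:=\{x:d_{g}(x,K)\leq\rho\}$ has a critical point in $K_{\rho}$.
\end{definition}

The definition does not distinguish $K$ from its closure, so we take $K$ to be closed. The following is the main theorem of \cite{cgm}. In the statement, $W_{\eps,\xi}$ is the ground state of the limit problem, rescaled to width $\eps$ and centered at $\xi$, and $\Vert\cdot\Vert_{\eps}$ is the rescaled $H^{1}$-norm. Both are defined in Section \ref{sec:lim}.

\begin{theorem}\label{thm:main}
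Assume that
\[
\Gamma:=c^{\frac{n}{2}}\,a^{\frac{p}{p-2}-\frac{n}{2}}\,b^{-\frac{2}{p-2}}
\]
has a $\mathcal{C}^{1}$-stable critical set $K$. Then for all small $\eps>0$ there are a solution $u_{\eps}$ of \eqref{eq:main} and a point $\xi_{\eps}\in M$ such that
\[
\Vert u_{\eps}-W_{\eps,\xi_{\eps}}\Vert_{\eps}\leq C\eps\qquad\text{and}\qquad\lim_{\eps\to0}d_{g}(\xi_{\eps},K)=0.
\]
In particular, every sequence $\eps\to0$ has a subsequence along which $\xi_{\eps}$ tends to a point $x_{0}\in K$ and $\eps^{-n}u_{\eps}^{p}\,d\mu_{g}$ converges weakly to a positive multiple of the Dirac mass at $x_{0}$.
\end{theorem}

This is the sense in which concentration at a point of $K$ is established in \cite{cgm}, with the same rate. If $K$ is a single point, no subsequence is needed. Taking $c=1$ and $a=b=1/\nu$, or $a=b=c=f^{k}$, one recovers the consequences for $(\wp_{\eps})$.

\begin{corollary}
Let $\pi$ be as in Subsection \ref{subsec:red}, and let $K$ be a $\mathcal{C}^{1}$-stable critical set of $\nu^{\frac{n-2}{2}}$ in the first case, or of $f^{k}$ in the second. If $2<p<2_{n}^{\ast}$ and $\eps$ is small, then $u_{\eps}\circ\pi$ solves $(\wp_{\eps})$. These solutions concentrate, in the above sense, at a fiber $\pi^{-1}(x_{0})$ with $x_{0}\in K$.
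\end{corollary}

\subsection{The method and earlier work}

The finite dimensional reduction for such problems originates with Floer and Weinstein \cite{fw}. In $\R^{n}$, stable critical points were treated by Li \cite{li} and critical manifolds by Ambrosetti, Malchiodi and Secchi \cite{ams}. Pomponio and Secchi \cite{ps,ps2} studied equations in divergence form. The proofs closest to ours are those of \cite{cgm} and of its companion \cite{cgm2}, both modeled on \cite{mp}. There one solves the equation orthogonally to an approximate kernel and expands the reduced energy in $\mathcal{C}^{1}$. This expansion is the long part of the argument. The $\xi$-derivatives of $W_{\eps,\xi}$ and of the approximate kernel have size $1/\eps$, so one needs bounds for the Lagrange multipliers, finer estimates of the nonlinear remainder, and an explicit cancellation of the singular terms.

We avoid all of these steps. In place of the orthogonality constraint we add to the energy $J_{\eps}(u)$ the term $\frac12|\beta_{\eps}(\xi,u)|^{2}$, where $\beta_{\eps}(\xi,u)$ is a first moment of $u$ near $\xi$. Moving $\xi$ has exactly the same effect on this moment as differentiating $u$ along a certain vector field $X$. As a result, the derivative of the reduced energy equals $-J_{\eps}'(u)[Xu]$. After one integration by parts, this depends only on the energy density of $u$.

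The individual ingredients are known. Removing a kernel by adding an operator of finite rank goes back to E.~Schmidt; see \cite{si} for its use in a variational problem. Pohozaev identities give necessary conditions for concentration, as in \cite{ps}, and Peng, Wang and Yan \cite{pwy} used them to solve the reduced equations. The derivative formula \eqref{eq:dGamma} for the ground state energy is of the kind found in \cite{wz,ps}. Differentiating a reduced energy by parallel transport of normal coordinates is a device we recall from Pacard and Xu \cite{px}. Section \ref{sec:red} is the usual compactness and contraction argument, without the projections.

What we add is the combination that leads to the exact identity \eqref{eq:key}. It matters that this identity exhibits the Pohozaev integral as a \emph{gradient}. A vector field that is merely close to $\nabla\Gamma$ need not vanish near $K$, for instance when $K$ is a circle of minima.

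Apart from textbook tools, we quote only the classical properties of the Euclidean ground state, which are stated in Section \ref{sec:lim}. Section \ref{sec:outline} derives Theorem \ref{thm:main} from three propositions. The first is proved in Section \ref{sec:red} and the other two in Section \ref{sec:func}.

\section{The limit problem}\label{sec:lim}

Throughout, $0<\eps\leq\frac12$. Constants, including those implicit in $O(\cdot)$, are independent of $\eps$ and of the point $\xi\in M$.

We use the following facts; see \cite{gnn,k} and \cite[Chapter 4]{am}. The equation $-\Delta U+U=U^{p-1}$ has a smooth, positive, radial solution $U\in H^{1}(\R^{n})$. It is strictly decreasing in $|z|$, and it decays exponentially together with its first and second derivatives. It is also nondegenerate: every solution $\phi\in H^{1}(\R^{n})$ of $-\Delta\phi+\phi=(p-1)U^{p-2}\phi$ is a directional derivative $\partial_{\tau}U$ with $\tau\in\R^{n}$.

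For $\xi\in M$ put
\[
V^{\xi}(z):=\Big(\frac{a(\xi)}{b(\xi)}\Big)^{\frac{1}{p-2}}U\Big(\sqrt{\frac{a(\xi)}{c(\xi)}}\,z\Big).
\]
Then, for some $\sigma>0$,
\begin{equation}
-c(\xi)\Delta V^{\xi}+a(\xi)V^{\xi}=b(\xi)(V^{\xi})^{p-1},\qquad V^{\xi}+|\nabla V^{\xi}|+|\nabla^{2}V^{\xi}|\leq Ce^{-\sigma|z|}.\label{eq:V}
\end{equation}
It is convenient to regard the energy as a linear function of its coefficients. Set $\bq:=(c,a,b)$ and, for $\bh=(h_{1},h_{2},h_{3})\in\R^{3}$,
\[
E(\bh;v):=\int_{\R^{n}}\Big(\frac{h_{1}}{2}|\nabla v|^{2}+\frac{h_{2}}{2}v^{2}-\frac{h_{3}}{p}v_{+}^{p}\Big)dz .
\]
The function $V^{\xi}$ is a critical point of $E(\bq(\xi);\cdot)$. Hence, with $\omega:=(\frac12-\frac1p)\int_{\R^n} U^{p}$,
\begin{equation}
E(\bq(\xi);V^{\xi})=\Big(\frac12-\frac1p\Big)b(\xi)\int_{\R^{n}}(V^{\xi})^{p}=\omega\,\Gamma(\xi).\label{eq:Gamma}
\end{equation}
The map $\xi\mapsto V^{\xi}\in H^{1}(\R^{n})$ is $\mathcal{C}^{1}$ by the decay of $U$. When \eqref{eq:Gamma} is differentiated, the variation of $V^{\xi}$ contributes nothing, by criticality. So
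\begin{equation}
E\big(d\bq(\xi)[\tau];V^{\xi}\big)=\omega\,d\Gamma(\xi)[\tau]\qquad\text{for }\tau\in T_{\xi}M.\label{eq:dGamma}
\end{equation}

Choose $r>0$ below the injectivity radius of $M$, and write $B_{s}:=\{z\in\R^{n}:|z|<s\}$. Choose a smooth radial function $\chi:\R^{n}\to[0,1]$ equal to $1$ on $B_{r/2}$ and to $0$ outside $B_{r}$. Define the moment
\[
\beta(v):=\int_{\R^{n}}v(z)\,\chi(z)\,z\,dz\in\R^{n}.
\]
Since $V^{\xi}$ is radial and strictly decreasing,
\begin{equation}
\beta(\partial_{\tau}V^{\xi})=-\kappa(\xi)\tau,\qquad\text{where }\ \kappa(\xi):=-\frac1n\int_{\R^{n}}\chi\,z\cdot\nabla V^{\xi}\,dz>0.\label{eq:kappa}
\end{equation}
By continuity, $\min_{M}\kappa>0$. Let $Q_{\xi}$ be the Hessian of $E(\bq(\xi);\cdot)$ at $V^{\xi}$. Adding the moment removes its kernel.

\begin{lemma}\label{lem:ker}
If $\phi\in H^{1}(\R^{n})$ and $Q_{\xi}(\phi,w)+\beta(\phi)\cdot\beta(w)=0$ for all $w\in\mathcal{C}_{c}^{\infty}(\R^{n})$, then $\phi=0$.
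\end{lemma}

\begin{proof}
By density we may take $w=\partial_{\tau}V^{\xi}$, which lies in the kernel of $Q_{\xi}$. Then \eqref{eq:kappa} gives $\beta(\phi)\cdot\tau=0$ for all $\tau$, that is, $\beta(\phi)=0$. So $\phi$ lies in the kernel of $Q_{\xi}$, and by nondegeneracy $\phi=\partial_{\tau}V^{\xi}$ for some $\tau$. Now $\beta(\phi)=0$ and \eqref{eq:kappa} force $\tau=0$.
\end{proof}

We turn to the manifold. Put $d\mu_{\eps}:=\eps^{-n}d\mu_{g}$, and let $H_{\eps}$ be $H^{1}(M)$ with the Hilbert norm
\[
\Vert u\Vert_{\eps}^{2}=\langle u,u\rangle_{\eps}:=\int_{M}\big(\eps^{2}c|\nabla u|^{2}+au^{2}\big)d\mu_{\eps}.
\]
The Gagliardo--Nirenberg inequality $\Vert u\Vert_{L^{p}}\leq C\Vert u\Vert_{H^{1}}^{\theta}\Vert u\Vert_{L^{2}}^{1-\theta}$, with $\theta=\frac n2-\frac np$, gives
\begin{equation}
\int_{M}|u|^{p}d\mu_{\eps}\leq C\Vert u\Vert_{\eps}^{p}.\label{eq:sob}
\end{equation}
For a triple $\bh$ of functions on $M$ set
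\[
\ell(\bh;u):=\frac{h_{1}}{2}\eps^{2}|\nabla u|^{2}+\frac{h_{2}}{2}u^{2}-\frac{h_{3}}{p}u_{+}^{p},\qquad J_{\eps}(\bh;u):=\int_{M}\ell(\bh;u)\,d\mu_{\eps}.
\]
The energy of \eqref{eq:main} is $J_{\eps}:=J_{\eps}(\bq;\cdot)\in\mathcal{C}^{2}(H_{\eps})$.

Given $\xi$, identify $T_{\xi}M$ isometrically with $\R^{n}$ and write
\[
\tilde{u}(z):=u(\exp_{\xi}(\eps z)),\qquad z\in B_{r/\eps}.
\]
In the coordinate $z$ the metric $\eps^{-2}g$, whose volume is $\mu_{\eps}$, has components $g_{ij}(\eps z)=\delta_{ij}+O(\eps|z|)$ and is uniformly equivalent to the Euclidean one. In particular,
\begin{equation}
\Vert\tilde{u}\Vert_{H^{1}(B_{r/\eps})}\leq C\Vert u\Vert_{\eps}.\label{eq:tilde}
\end{equation}
Define $W_{\eps,\xi}$ by $\tilde{W}_{\eps,\xi}(z):=\chi(\eps z)V^{\xi}(z)$, and by zero outside the geodesic ball of radius $r$ about $\xi$. It depends continuously on $\xi$ in $H_{\eps}$, and $\Vert W_{\eps,\xi}\Vert_{\eps}\leq C$.

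\begin{lemma}\label{lem:conc}
If $\Vert u-W_{\eps,\xi}\Vert_{\eps}\leq C\eps$ and $\bh$ is a triple of Lipschitz functions, then
\[
J_{\eps}(\bh;u)=E(\bh(\xi);V^{\xi})+O(\eps),
\]
uniformly for $\bh$ bounded in the Lipschitz norm.
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{eq:sob}, $J_{\eps}(\bh;\cdot)$ is Lipschitz on bounded subsets of $H_{\eps}$, uniformly in $\eps$. We may therefore assume $u=W_{\eps,\xi}$. The functions $\bh(\exp_{\xi}(\eps z))$, $g_{ij}(\eps z)$ and $\chi(\eps z)$ differ from their values at $z=0$ by $O(\eps|z|)$, and the gradient of $\chi(\eps z)$ is $O(\eps)$. By \eqref{eq:V}, the two integrands differ by $O(\eps(1+|z|)e^{-\sigma|z|})$. This bound also holds outside $B_{r/\eps}$, where $1\leq\eps|z|/r$.
\end{proof}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

For $\xi\in M$ and $u\in H_{\eps}$ define
\[
\beta_{\eps}(\xi,u):=\beta(\tilde{u})=\int_{T_{\xi}M}u(\exp_{\xi}(\eps z))\,\chi(z)\,z\,dz\in T_{\xi}M
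\]
and
\[
I_{\eps}(\xi,u):=J_{\eps}(u)+\tfrac12|\beta_{\eps}(\xi,u)|^{2}.
\]
Radial symmetry and \eqref{eq:tilde} give
\begin{equation}
\beta_{\eps}(\xi,W_{\eps,\xi})=0,\qquad|\beta_{\eps}(\xi,u)|\leq C\Vert u\Vert_{\eps}.\label{eq:beta}
\end{equation}
The substitution $x=\exp_{\xi}(\eps z)$ writes $\beta_{\eps}(\xi,u)$ as the integral of $u(x)$ against a kernel that is smooth in $(\xi,x)$. Hence $I_{\eps}\in\mathcal{C}^{2}(M\times H_{\eps})$. The equation $\partial_{u}I_{\eps}(\xi,u)=0$ reads
\begin{equation}
J_{\eps}'(u)[w]+\beta_{\eps}(\xi,u)\cdot\beta_{\eps}(\xi,w)=0\qquad\text{for all }w\in H_{\eps}.\label{eq:aux}
\end{equation}

\begin{proposition}\label{prop:red}
For small $\eps$ there is a $\mathcal{C}^{1}$-map $M\ni\xi\mapsto u_{\eps,\xi}\in H_{\eps}$ such that $u_{\eps,\xi}$ solves \eqref{eq:aux}, belongs to $\mathcal{C}^{2}(M)$, and satisfies $\Vert u_{\eps,\xi}-W_{\eps,\xi}\Vert_{\eps}\leq C\eps$.
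\end{proposition}

The reduced functional is the $\mathcal{C}^{1}$-function
\[
\Psi_{\eps}:M\to\R,\qquad\Psi_{\eps}(\xi):=I_{\eps}(\xi,u_{\eps,\xi}).
\]

\begin{proposition}\label{prop:crit}
If $\eps$ is small and $d\Psi_{\eps}(\xi)=0$, then $J_{\eps}'(u_{\eps,\xi})=0$.
\end{proposition}

\begin{proposition}\label{prop:exp}
For small $\eps$ one has $\Vert\Psi_{\eps}-\omega\Gamma\Vert_{\mathcal{C}^{1}(M)}\leq C\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho>0$. By Proposition \ref{prop:exp} and Definition \ref{def:stable}, $\Psi_{\eps}$ has a critical point in $K_{\rho}$ for all small $\eps$. So, if $\xi_{\eps}$ is a critical point of $\Psi_{\eps}$ nearest to $K$, then $d_{g}(\xi_{\eps},K)\to0$. By Proposition \ref{prop:crit}, $u_{\eps}:=u_{\eps,\xi_{\eps}}$ solves
\[
-\eps^{2}\dv_{g}(c\nabla u)+au=bu_{+}^{p-1}.
\]
Testing with $\min\{u_{\eps},0\}$ shows that $u_{\eps}\geq0$. By Lemma \ref{lem:conc} and \eqref{eq:Gamma} we have $J_{\eps}(u_{\eps})>0$ for small $\eps$, so $u_{\eps}\not\equiv0$. The strong maximum principle gives $u_{\eps}>0$. The norm estimate is part of Proposition \ref{prop:red}. The last assertion follows from the compactness of $K$ and Lemma \ref{lem:conc} with $\bh=(0,0,h)$, since Lipschitz functions $h$ are dense in $\mathcal{C}^{0}(M)$.
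\end{proof}

\section{The finite dimensional reduction}\label{sec:red}

Here we prove Proposition \ref{prop:red}. Write $W:=W_{\eps,\xi}$, let $G(u)\in H_{\eps}$ be the gradient of $I_{\eps}(\xi,\cdot)$ at $u$, and put $L:=G'(W)$. Thus $L$ is the bounded self-adjoint operator given by
\[
\langle L\phi,w\rangle_{\eps}=\langle\phi,w\rangle_{\eps}-(p-1)\int_{M}bW^{p-2}\phi w\,d\mu_{\eps}+\beta_{\eps}(\xi,\phi)\cdot\beta_{\eps}(\xi,w).
\]

\begin{lemma}\label{lem:inv}
For small $\eps$ the operator $L$ is invertible and $\Vert L^{-1}\Vert\leq C$.
\end{lemma}

\begin{proof}
As $L$ is self-adjoint, it suffices to bound it from below. If this fails, there are $\eps_{j}\to0$, $\xi_{j}\to\xi$ and $\phi_{j}$ with $\Vert\phi_{j}\Vert_{\eps_{j}}=1$ and $\Vert L_{j}\phi_{j}\Vert_{\eps_{j}}\to0$. Here $L_{j}$ and $W_{j}$ correspond to $(\eps_{j},\xi_{j})$. By \eqref{eq:tilde}, a subsequence of $\tilde{\phi}_{j}$ converges to some $\phi\in H^{1}(\R^{n})$, weakly in $H^{1}$ and strongly in $L^{2}$ on every ball.

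Given $w\in\mathcal{C}_{c}^{\infty}(\R^{n})$ and $j$ large, let $w_{j}$ be supported in the normal ball about $\xi_{j}$, with $\tilde{w}_{j}=w$. The norms $\Vert w_{j}\Vert_{\eps_{j}}$ are bounded. The rescaled metric, the rescaled coefficients and $\tilde{W}_{j}$ converge locally uniformly to the Euclidean metric, $\bq(\xi)$ and $V^{\xi}$. Therefore
\[
0=\lim_{j\to\infty}\langle L_{j}\phi_{j},w_{j}\rangle_{\eps_{j}}=Q_{\xi}(\phi,w)+\beta(\phi)\cdot\beta(w),
\]
and $\phi=0$ by Lemma \ref{lem:ker}. So $\tilde{\phi}_{j}$ is bounded in $L^{2}(B_{r/\eps_{j}})$ and tends to $0$ in $L^{2}$ on every ball. It follows that
\[
\langle L_{j}\phi_{j},\phi_{j}\rangle_{\eps_{j}}\geq1-C\int_{B_{r/\eps_{j}}}e^{-(p-2)\sigma|z|}\tilde{\phi}_{j}^{2}\,dz\longrightarrow1,
\]
which contradicts $\Vert L_{j}\phi_{j}\Vert_{\eps_{j}}\to0$.
\end{proof}

\begin{lemma}\label{lem:res}
$\Vert G(W)\Vert_{\eps}\leq C\eps$.
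\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $\langle G(W),w\rangle_{\eps}=\int_{M}Rw\,d\mu_{\eps}$, where
\[
R:=-\eps^{2}\dv_{g}(c\nabla W)+aW-bW^{p-1}.
\]
In the coordinate $z$, the operator $\eps^{2}\dv_{g}(c\nabla\,\cdot\,)$ differs from $c(\xi)\Delta$ by second order terms with coefficients $O(\eps|z|)$ and first order terms with coefficients $O(\eps)$. The rescaled $a$ and $b$, as well as $\chi(\eps z)$, differ from their values at $z=0$ by $O(\eps|z|)$. The first and second derivatives of $\chi(\eps z)$ are $O(\eps)$. Hence \eqref{eq:V} gives $|\tilde{R}(z)|\leq C\eps(1+|z|)e^{-\sigma|z|}$. Since $R$ vanishes outside the normal ball, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Since $0\leq W\leq C$, for every $\eta>0$ there is $C_{\eta}$ such that
\[
|(W+t)_{+}^{p-2}-W^{p-2}|\leq\eta+C_{\eta}|t|^{p-2}\qquad\text{for all }t\in\R.
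\]
H\"older's inequality and \eqref{eq:sob} then give
\[
\Vert G'(u)-L\Vert\leq C\big(\eta+C_{\eta}\Vert u-W\Vert_{\eps}^{p-2}\big).
\]
By Lemma \ref{lem:inv} there is thus a $\delta>0$, independent of $\xi$ and of small $\eps$, such that
\begin{equation}
\Vert\mathrm{Id}-L^{-1}G'(u)\Vert\leq\tfrac12\qquad\text{whenever }\Vert u-W\Vert_{\eps}\leq\delta.\label{eq:half}
\end{equation}
On this ball the map $u\mapsto u-L^{-1}G(u)$ has Lipschitz constant $\frac12$. By Lemma \ref{lem:res} it moves the center $W$ by at most $C\eps$. For small $\eps$ it therefore has exactly one fixed point $u_{\eps,\xi}$ in the ball, and $\Vert u_{\eps,\xi}-W\Vert_{\eps}\leq2C\eps<\delta$.

By \eqref{eq:half}, $G'(u_{\eps,\xi})$ is invertible. For fixed $\eps$, the implicit function theorem gives a local $\mathcal{C}^{1}$-branch of solutions of \eqref{eq:aux} through $(\xi,u_{\eps,\xi})$. By uniqueness and the continuity of $\xi\mapsto W_{\eps,\xi}$, this branch coincides with $\xi\mapsto u_{\eps,\xi}$.

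Finally, \eqref{eq:aux} says that $-\eps^{2}\dv_{g}(c\nabla u)+au-bu_{+}^{p-1}$ is a smooth function. As $p$ is subcritical, the usual $L^{q}$ and Schauder bootstrap gives $u_{\eps,\xi}\in\mathcal{C}^{2}(M)$. No uniformity in $\eps$ is needed for this.
\end{proof}

\section{The reduced functional}\label{sec:func}

Let $\xi\in M$ and let $\tau\in T_{\xi}M$ be a unit vector. Put $\xi(t):=\exp_{\xi}(t\tau)$, and let $P_{t}:T_{\xi}M\to T_{\xi(t)}M$ be parallel transport along this geodesic. Define a vector field $X$ on $M$ by
\[
X(\exp_{\xi}y):=\chi(y)\,\frac{d}{dt}\Big|_{t=0}\exp_{\xi(t)}(P_{t}y)\qquad\text{for }|y|<r,
\]
and by zero elsewhere. It does not depend on $\eps$. It depends smoothly on $(\xi,\tau)$, which ranges over a compact set, so $\Vert X\Vert_{\mathcal{C}^{2}}\leq C$. Moreover,
\begin{equation}
X(\xi)=\tau,\qquad\nabla X(\xi)=0.\label{eq:X}
\end{equation}
The first equality is clear. For the second, set $F(s,t):=\exp_{\xi(t)}(sP_{t}y)$. At $s=t=0$ we have $\nabla_{y}X=\frac{D}{ds}\partial_{t}F=\frac{D}{dt}\partial_{s}F=\frac{D}{dt}P_{t}y=0$.

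In the rest of the section $u:=u_{\eps,\xi}$. Both remaining propositions come from the next identity.

\begin{lemma}\label{lem:key}
With $Xu:=du[X]$,
\begin{equation}
d\Psi_{\eps}(\xi)[\tau]=\beta_{\eps}(\xi,u)\cdot\beta_{\eps}(\xi,Xu)=-J_{\eps}'(u)[Xu].\label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_{u}I_{\eps}(\xi,u)=0$, the chain rule gives
\[
d\Psi_{\eps}(\xi)[\tau]=\frac{d}{dt}\Big|_{t=0}\tfrac12|\beta_{\eps}(\xi(t),u)|^{2},
\]
with $u$ held fixed. As $P_{t}$ is an isometry and $\chi$ is radial,
\[
P_{t}^{-1}\beta_{\eps}(\xi(t),u)=\int_{T_{\xi}M}u\big(\exp_{\xi(t)}(P_{t}\,\eps z)\big)\,\chi(z)\,z\,dz.
\]
On the support of $\chi$ we have $\chi(\eps z)=1$. By the definition of $X$, the derivative of this integral at $t=0$ is therefore $\beta_{\eps}(\xi,Xu)$. This proves the first equality. The second is \eqref{eq:aux} with $w=Xu\in\mathcal{C}^{1}(M)$.
\end{proof}

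\begin{proof}[Proof of Proposition \ref{prop:crit}]
In normal coordinates at $\xi$ we have $X^{i}(y)=\tau^{i}+O(|y|)$ and $\eps\,\widetilde{Xu}(z)=\sum_{i}X^{i}(\eps z)\,\partial_{i}\tilde{u}(z)$. Also $\Vert\tilde{u}-V^{\xi}\Vert_{H^{1}(B_{r})}\leq C\eps$, by Proposition \ref{prop:red} and \eqref{eq:tilde}. Hence, by \eqref{eq:kappa},
\[
\eps\,\beta_{\eps}(\xi,Xu)=\beta(\partial_{\tau}V^{\xi})+O(\eps)=-\kappa(\xi)\tau+O(\eps).
\]
Suppose that $\beta_{\eps}(\xi,u)\neq0$, and let $\tau$ be the unit vector in its direction. For small $\eps$, the first equality in \eqref{eq:key} gives
\[
\eps\,d\Psi_{\eps}(\xi)[\tau]=|\beta_{\eps}(\xi,u)|\,\big(-\kappa(\xi)+O(\eps)\big)<0.
\]
So $\beta_{\eps}(\xi,u)=0$ at every critical point $\xi$ of $\Psi_{\eps}$, and there \eqref{eq:aux} reduces to $J_{\eps}'(u)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
By \eqref{eq:beta}, $\beta_{\eps}(\xi,u)=\beta_{\eps}(\xi,u-W_{\eps,\xi})=O(\eps)$. Lemma \ref{lem:conc} and \eqref{eq:Gamma} then give $\Psi_{\eps}(\xi)=\omega\Gamma(\xi)+O(\eps)$.

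For the derivative we use the pointwise identities
\begin{align*}
X\big(\ell(\bq;u)\big)&=\ell(X\bq;u)+\eps^{2}c\,\nabla^{2}u(X,\nabla u)+(au-bu_{+}^{p-1})Xu,\\
\nabla u\cdot\nabla(Xu)&=\nabla^{2}u(X,\nabla u)+\nabla_{\nabla u}X\cdot\nabla u.
\end{align*}
They show that
\[
J_{\eps}'(u)[Xu]=\int_{M}\Big(X\big(\ell(\bq;u)\big)-\ell(X\bq;u)+\eps^{2}c\,\nabla_{\nabla u}X\cdot\nabla u\Big)d\mu_{\eps}.
\]
Integrating the first term by parts and using \eqref{eq:key}, we obtain
\[
d\Psi_{\eps}(\xi)[\tau]=J_{\eps}\big(X\bq+\bq\dv_{g}X;\,u\big)-\int_{M}\eps^{2}c\,\nabla_{\nabla u}X\cdot\nabla u\,d\mu_{\eps}.
\]
The triple $X\bq+\bq\dv_{g}X$ is bounded in $\mathcal{C}^{1}$, and by \eqref{eq:X} its value at $\xi$ is $d\bq(\xi)[\tau]$. By Lemma \ref{lem:conc} and \eqref{eq:dGamma}, the first term on the right equals $\omega\,d\Gamma(\xi)[\tau]+O(\eps)$.

Again by \eqref{eq:X}, $|\nabla X|\leq Cd_{g}(\cdot,\xi)$. So the second term is bounded in absolute value by $CJ_{\eps}(\bh;u)$ with $\bh=(d_{g}(\cdot,\xi),0,0)$. Since $\bh(\xi)=0$, this is $O(\eps)$ by Lemma \ref{lem:conc}. All bounds are uniform in $\xi$ and in the unit vector $\tau$, and the proposition follows.
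\end{proof}

\begin{thebibliography}{99}

\bibitem{am}\textsc{A. Ambrosetti, A. Malchiodi,} Perturbation methods and semilinear elliptic problems on $\R^{n}$. Progress in Mathematics \textbf{240}. \emph{Birkh\"auser, Basel,} 2006.

\bibitem{ams}\textsc{A. Ambrosetti, A. Malchiodi, S. Secchi,} Multiplicity results for some nonlinear Schr\"odinger equations with potentials. \emph{Arch. Ration. Mech. Anal.} \textbf{159} (2001), 253--271.

\bibitem{bp}\textsc{J. Byeon, J. Park,} Singularly perturbed nonlinear elliptic problems on manifolds. \emph{Calc. Var. Partial Differential Equations} \textbf{24} (2005), 459--477.

\bibitem{cgm}\textsc{M. Clapp, M. Ghimenti, A.M. Micheletti,} Solutions to a singularly perturbed supercritical elliptic equation on a Riemannian manifold concentrating at a submanifold. arXiv:1401.5405.

\bibitem{cgm2}\textsc{M. Clapp, M. Ghimenti, A.M. Micheletti,} Semiclassical states for a static supercritical Klein-Gordon-Maxwell-Proca system on a closed Riemannian manifold. arXiv:1401.5406.

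\bibitem{fw}\textsc{A. Floer, A. Weinstein,} Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential. \emph{J. Funct. Anal.} \textbf{69} (1986), 397--408.

\bibitem{gnn}\textsc{B. Gidas, W.-M. Ni, L. Nirenberg,} Symmetry of positive solutions of nonlinear elliptic equations in $\R^{n}$. \emph{Adv. in Math. Suppl. Stud.} \textbf{7A} (1981), 369--402.

\bibitem{k}\textsc{M.K. Kwong,} Uniqueness of positive solutions of $\Delta u-u+u^{p}=0$ in $\R^{n}$. \emph{Arch. Ration. Mech. Anal.} \textbf{105} (1989), 243--266.

\bibitem{li}\textsc{Y.Y. Li,} On a singularly perturbed elliptic equation. \emph{Adv. Differential Equations} \textbf{2} (1997), 955--980.

\bibitem{mp}\textsc{A.M. Micheletti, A. Pistoia,} The role of the scalar curvature in a nonlinear elliptic problem on Riemannian manifolds. \emph{Calc. Var. Partial Differential Equations} \textbf{34} (2009), 233--265.

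\bibitem{px}\textsc{F. Pacard, X. Xu,} Constant mean curvature spheres in Riemannian manifolds. \emph{Manuscripta Math.} \textbf{128} (2009), 275--295.

\bibitem{pwy}\textsc{S. Peng, C. Wang, S. Yan,} Construction of solutions via local Pohozaev identities. \emph{J. Funct. Anal.} \textbf{274} (2018), 2606--2633.

\bibitem{ps}\textsc{A. Pomponio, S. Secchi,} On a class of singularly perturbed elliptic equations in divergence form: existence and multiplicity results. arXiv:math/0303202.

\bibitem{ps2}\textsc{A. Pomponio, S. Secchi,} Interior spikes of a singularly perturbed Neumann problem with potentials. arXiv:math/0312054.

\bibitem{rs}\textsc{B. Ruf, P.N. Srikanth,} Singularly perturbed elliptic equations with solutions concentrating on a 1-dimensional orbit. \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 413--427.

\bibitem{si}\textsc{L. Simon,} Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} \textbf{118} (1983), 525--571.

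\bibitem{wz}\textsc{X. Wang, B. Zeng,} On concentration of positive bound states of nonlinear Schr\"odinger equations with competing potential functions. \emph{SIAM J. Math. Anal.} \textbf{28} (1997), 633--655.

\end{thebibliography}
\end{document}
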